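\documentclass{amsart}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\pa}{\partial}
\newcommand{\ra}{\rightarrow}
\newcommand{\del}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\sig}{\sigma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\title[Stochastic FKPP equation]{On the Selection Principle for the stochastic Fisher-KPP equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies the shape at large time of fronts for the Fisher-KPP equation with weak space-time white noise. Without noise there is a travelling wave for every speed $c\ge c_*$. It is shown, for a general monostable reaction term, that the shape of the noisy front converges to the wave of minimal speed as the noise strength $\ve$ tends to $0$. For the standard equation the first correction to the shape is identified, and is of order $|\log\ve|^{-2}$. The leading edge is shown to follow the sine profile predicted by Brunet and Derrida.
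\end{abstract}

\section{Introduction}
In this paper we study the stochastic Fisher-Kolmogorov-Petrovskii-Piskunov (FKPP) equation
\be\label{A1}
\frac{\pa u}{\pa t}=\frac{\pa^2u}{\pa x^2}+f(u)+\ve\sig(u)\dot W,\qquad x\in\R,\ t>0,
\ee
where $\dot W$ is space-time white noise and $0<\ve<1$. We assume that $f\in C^2[0,1]$, that $\sig$ is continuous, and that
\be\label{B1}
f(0)=f(1)=0,\quad f>0\text{ on }(0,1),\quad f'(0)>0>f'(1),\quad \sig(u)^2\le u(1-u).
\ee
The \emph{standard case} is $f(u)=\sig(u)^2=u(1-u)$. It describes the spread of a favorable gene in a population of density proportional to $\ve^{-2}$. By a solution we mean any continuous adapted mild solution with values in $[0,1]$; for existence see \cite{shiga}. The initial data equals $1$ near $-\infty$ and $0$ near $+\infty$.

When $\ve=0$ there is a one-parameter family of travelling waves, with speeds $c\ge c_*$ \cite{aw,kpp}. We denote the wave of minimal speed by $\phi$, so that
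\be\label{C1}
\phi''+c_*\phi'+f(\phi)=0,\qquad \phi(-\infty)=1,\quad\phi(0)=1/2,\quad\phi(\infty)=0 .
\ee
In the standard case $c_*=2$ and $\phi(x)\sim Axe^{-x}$ as $x\ra\infty$, where $A=\int\phi(x)^2e^x\,dx$. Which wave is seen at large time depends on the tail of the initial data \cite{bram}. The \emph{microscopic selection principle}, which goes back to \cite{bcd}, asserts that weak noise singles out $\phi$. Its weak form concerns the speed of the front, and its strong form concerns the shape.

For the standard case the weak form is well understood. Let $R(t)=\sup\{x:u(t,x)>0\}$. Mueller and Sowers \cite{ms} proved that, for small $\ve$, the ratio $R(t)/t$ converges almost surely to a constant $V_\ve$ which does not depend on the initial data. They also proved that the solution seen from $R(t)$ has a stationary limit. A lower bound on $V_\ve$ was given by Conlon and Doering \cite{cdo}. Mueller, Mytnik and Quastel \cite{mmq} then proved the Brunet-Derrida formula \cite{bd},
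\be\label{D1}
V_\ve=2-\frac{\pi^2}{\ell^2}+O\Big(\frac{\log\ell}{\ell^3}\Big),\qquad \ell=|\log\ve^2| .
\ee
Tough \cite{tough} pointed out that results of this kind leave the strong form open. It has since been proved for a particle system, the $N$-BBM, by Berestycki and Tough \cite{bt}. To our knowledge it has remained open for (\ref{A1}), even in the standard case. Our purpose is to settle it.

We locate the front by its mass. Set
\be\label{E1}
M(v)=\int_\R[v(x)-1_{x<0}]\,dx,\qquad U(t,x)=u\big(t,\,x+M(u(t))-M(\phi)\big).
\ee
Let $\overline V_\ve,\ \underline V_\ve$ be the upper and lower limits of $E\,M(u(t))/t$ as $t\ra\infty$. We write $\|\cdot\|$ for the norm of $L^1(\R)$, and for a non-negative process $Z$ we put
\be\label{F1}
\langle Z\rangle=\limsup_{T\ra\infty}\frac1T\int_1^TE\,Z(t)\,dt .
\ee
Thus the limit of large time is taken first. All limits $\ve\ra0$ below are uniform over the initial data and the solution.
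\begin{theorem}
Assume (\ref{B1}) holds. Then as $\ve\ra0$,
\be\label{G1}
\overline V_\ve\ra c_*,\qquad\underline V_\ve\ra c_*,\qquad\big\langle\,\|U-\phi\|\wedge1\,\big\rangle\ra0 .
\ee
\end{theorem}
No concavity or KPP condition is imposed on $f$, so pushed fronts are included. In that generality we know of no earlier proof of the convergence of the speed. In the standard case we can say much more.
\begin{theorem}
In the standard case let $\chi$ be the integrable solution of $\chi''+2\chi'+(1-2\phi)\chi=\phi'$ with $\int\chi=0$. Then as $\ve\ra0$,
\be\label{H1}
\big\langle\,\|U-\phi-\pi^2\ell^{-2}\chi\|\wedge1\,\big\rangle=o(\ell^{-2}).
\ee
In addition, for every $0<\al<1$,
\be\label{I1}
\Big\langle\,1\wedge\int_0^\al\Big|\frac{e^{\ell y}}{\ell}\,U(t,\ell y)-\frac A\pi\sin\pi y\Big|\,dy\,\Big\rangle\ra0 .
\ee
\end{theorem}
It follows from (\ref{H1}) that $\ell^2\langle\|U-\phi\|\wedge1\rangle\ra\pi^2\|\chi\|>0$, which is the exact rate of selection. The limit (\ref{I1}) is the sine profile of \cite{bd,bdmm}. It describes the front down to the level $u=\ve^{2\al}$, for any $\al<1$. The upper bound in (\ref{D1}) is used in the proof of Theorem 1.2, but not in that of Theorem 1.1.

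Both theorems apply to stationary fronts, such as the one in \cite{ms}. Suppose that the initial data is random and that the law of $U(t)$ does not depend on $t$. We condition on the initial data and apply Fatou's lemma to the bounded quantities in (\ref{G1})-(\ref{I1}). The estimates on $U$ then hold with $\langle\cdot\rangle$ replaced by expectation in the stationary law.

The plan of the proof has a parallel in the work of Conlon and Dabkowski \cite{cd} on the diffusive Carr-Penrose model, as we explain in $\S2$. In $\S3$ we show that the deterministic flow removes excess steepness from a profile at a definite rate. In $\S4$ we show that the noise restores very little of it. This gives an inequality which bounds the error in the shape by the error in the speed. Theorem 1.1 and (\ref{H1}) are deduced in $\S5$, and (\ref{I1}) in $\S6$.

\section{Relation to the Carr-Penrose, cutoff and $N$-BBM models}
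The Carr-Penrose model has a family of self-similar solutions. It is shown in \cite{cd} that diffusion selects the exponential one when the data has compact support. The proof follows a scale invariant measure of steepness, the \emph{beta function}, which equals $1$ for the selected profile and which governs the rate of coarsening. A log concavity property gives a bound on the beta function that is uniform in time. With this bound in hand, the large time problem reduces to small $\ve$ analysis on a bounded time interval. Our argument has a similar outline, although no estimate of \cite{cd} is needed.

To define a beta function for (\ref{A1}) we pass to the phase plane. For $P$ continuous and positive on $(0,1)$ let
\be\label{A2}
\zeta(s)=\int_s^{1/2}\frac{dr}{P(r)} .
\ee
The \emph{profile} $\psi$ of $P$ is the inverse function of $\zeta$, extended by $1$ on the left and by $0$ on the right. Thus $\psi'=-P(\psi)$ where $0<\psi<1$. With $g(s)=\min(s,1-s)$, the profiles of two functions $P\ge\tilde P$ satisfy
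\be\label{B2}
\|\psi-\tilde\psi\|=\int_0^1g(s)\Big[\frac1{\tilde P(s)}-\frac1{P(s)}\Big]ds .
\ee
We recall some classical facts \cite{aw,hr}. For each $c>0$ there is a unique $P_c\in C[0,1]$, positive on $(0,1)$, such that
\be\label{C2}
P_c'+f/P_c=c,\qquad P_c(1)=0 .
\ee
As $s\ra1$ the ratio $P_c(s)/(1-s)$ tends to the positive root of $\kappa^2+c\kappa+f'(1)=0$. One has $P_c(0)=0$ if and only if $c\ge c_*$. For $P_*=P_{c_*}$, the ratio $P_*(s)/s$ tends as $s\ra0$ to a root $\la_*$ of $\la^2-c_*\la+f'(0)=0$. Let $\phi_c$ be the profile of $P_c$, so that $\phi=\phi_{c_*}$. Integrating (\ref{C2}) gives
\be\label{D2}
\int_\R f(\phi_c)\,dx=\int_0^1\frac{f}{P_c}\,ds=c+P_c(0).
\ee
If $c<c_*$ then $\phi_c$ reaches $0$ at a finite point. These truncated waves are the ones which appear in the cutoff theory of \cite{bd}.

For a decreasing profile $v$ put $\beta=|v'|/P_*(v)$. The mass of the front grows at the rate
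\be\label{E2}
\int_\R f(v)\,dx=\int_0^1\frac{f}{P_*}\,\frac{ds}{\beta} .
\ee
If $\beta\le1$ this is at least $c_*$, with equality only for translates of $\phi$. Comparison of steepness originates in \cite{kpp}. The idea of combining it with convergence of the speed to identify a stationary profile is that of Berestycki and Tough \cite{bt}. The sine profile has been studied for branching Brownian motion with absorption \cite{bbs}, and for the $N$-BBM with prepared initial data \cite{mai}.

Solutions of (\ref{A1}) are neither monotone nor Lipschitz, so the inequality $\beta\le1$ is not available. We replace it by a two point inequality, measured against a slightly steeper profile $\psi$. The two point maximum principle is a standard device, see \cite{ac}. What we need is a version which tolerates noise down to levels near $\ve^2$ and has a relaxation time polynomial in $\ell$. Such a version follows from the log concavity of $|\psi'|$, which is the same as the concavity of $P$.

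\section{The deterministic problem}
Let $\mathcal X$ be the set of continuous $v:\R\ra[0,1]$ with $v-1_{x<0}\in L^1$. We denote by $G_t$ the heat semigroup and its kernel, by $S_t$ the flow of (\ref{A1}) with $\ve=0$, and by $K$ the Lipschitz constant of $f$. Constants $C,c_0>0$ depend only on $f$ unless we indicate otherwise. The maximum principle gives
\be\label{A3}
\begin{gathered}
G_tv\le S_tv\le e^{Kt}G_tv,\qquad e^{-Kt}G_t(1-v)\le1-S_tv\le G_t(1-v),\\
|S_tv-S_t\tilde v|\le e^{Kt}G_t|v-\tilde v| .
\end{gathered}
\ee
For $u,v\in\mathcal X$ put $d(u,v)=1\wedge\|u(\cdot+M(u))-v(\cdot+M(v))\|$. This satisfies the triangle inequality. If $\psi\in\mathcal X$ is monotone then $\|\psi-\psi(\cdot-a)\|=|a|$, whence
\be\label{B3}
d(u,\psi)\le2\big(1\wedge\|u-\psi(\cdot-a)\|\big)\quad\text{for all }a\in\R .
\ee

Let $P\in C^1[0,1]$ be strictly positive with $P_*\le P\le1+\max P_*$, and set
\[
c_P=P'+f/P,\qquad D=\int_0^1\frac{ds}P,\qquad m_P=\int_0^1\frac fP\,ds\le c_* .
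\]
We call $P$ a \emph{barrier} in either of the following cases, and define $\mu$ and $k$ accordingly.
\begin{itemize}
\item[(a)] $c_P(s)+\theta s$ is non-increasing for some $\theta>0$. Then $\mu=\theta\min P$ and $k\equiv1$.
\item[(b)] $c_P$ is non-increasing and $P$ is concave. Then $\mu=D^{-2}$ and $k(r)=\sin[\pi(r+D)/4D]$.
\end{itemize}
In both cases $1/\sqrt2\le k\le1$ and $k'\ge0$ on $[0,D]$. The excess steepness of $v$ is
\be\label{C3}
\Ga(v)=\sup_{|x-y|\le D}\frac{\zeta(v(y))-\zeta(v(x))-|x-y|}{k(|x-y|)}\ \in\ [0,\sqrt2D].
\ee
Since the range of $\zeta$ has length $D$, we have for all $x,y\in\R$ that
\be\label{D3}
|\zeta(v(x))-\zeta(v(y))|\le|x-y|+\Ga(v).
\ee
\begin{lem}
Let $P$ be a barrier, and let $v_0\in\mathcal X$ tend to $1$ at $-\infty$ and to $0$ at $+\infty$. Then $\Ga(S_tv_0)\le e^{-\mu t}\Ga(v_0)$.
\end{lem}
\begin{proof}
Put $v=S_tv_0$ and $z=\zeta(v)$. Then
\be\label{E3}
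z_t=z_{xx}-P'(v)(z_x^2-1)-c_P(v).
\ee
Let $\ga(t)=\ga_0e^{-\mu t}$ with $\ga_0>\Ga(v_0)$. For $r=|x-y|\le D$ consider
\[
Z=z(t,y)-z(t,x)-r-\ga(t)k(r).
\]
This is negative if $t=0$, $r=0$ or $r=D$. By (\ref{A3}) it is also negative for large $|x|$, locally uniformly in $t$. Suppose that $Z$ vanishes somewhere. At the first such time it has an interior maximum in $(x,y)$ with $Z=0$ and $Z_t\ge0$. There $v(y)<v(x)$, both $|z_x(x)|$ and $|z_x(y)|$ equal $q=1+\ga k'\ge1$, and $z_{xx}(y)-z_{xx}(x)\le2\ga k''$. Hence (\ref{E3}) gives
\[
Z_t\le2\ga k''+\mu\ga k-[P'(v(y))-P'(v(x))](q^2-1)-[c_P(v(y))-c_P(v(x))].
\]
In case (a) we have $q=1$, and the last bracket is at least $\theta[v(x)-v(y)]\ge\mu(r+\ga)$. In case (b) both brackets are non-negative and $2k''=-\pi^2k/8D^2<-\mu k$. In either case $Z_t<0$, a contradiction.
\end{proof}
Next we prove a stable form of the inequality which follows (\ref{E2}).
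\begin{lem}
Let $P$ be a barrier with profile $\psi$, and let $v\in\mathcal X$ tend to $1$ at $-\infty$ and to $0$ at $+\infty$. If $X$ is the last point at which $v=1/2$, then
\be\label{F3}
\int_\R f(v)\,dx\ \ge\ m_P-C\Ga(v)+c_0\big(1\wedge\|v-\psi(\cdot-X)\|\big).
\ee
\end{lem}
\begin{proof}
Write $\ga=\Ga(v)$ and $C_0=1+\max P_*$. We may assume $\ga\le1/8C_0$, since otherwise the RHS of (\ref{F3}) is negative for suitable $C$. By (\ref{B1}) we can write $f=\kappa g+j$ with $\kappa>0$ and $j\ge0$ Lipschitz.

On $(X,\infty)$ the function $v$ passes through every interval $(s_1,s_2)\subset(0,1/2)$. By (\ref{D3}) it remains in that interval over a length at least $\int_{s_1}^{s_2}ds/P-\ga$. We apply this to the components of $\{s<1/2:j(s)>\tau\}$ and integrate in $\tau$. The integral of the number of components is bounded by the total variation of $j$, whence
\be\label{G3}
\int_X^\infty j(v)\,dx\ge\int_0^{1/2}\frac jP\,ds-C\ga .
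\ee
For $x>X$ we also have $\psi(x-X+\ga)\le v(x)<1/2$. Consequently
\be\label{H3}
\int_X^\infty g(v)\,dx\ge\int_0^{1/2}\frac gP\,ds+R_+-\ga,\qquad R_+=\int_X^\infty|v-\psi(\cdot-X)|\,dx .
\ee
Let $X'$ be the first point at which $v=1/2$. The analogues of (\ref{G3}), (\ref{H3}) hold on $(-\infty,X')$, with the levels $(1/2,1)$ and with $R_-=\int_{-\infty}^{X'}|v-\psi(\cdot-X')|$.

Finally (\ref{D3}) implies that $1/4\le v\le3/4$ within distance $1/8C_0$ of $X'$. Hence $\int_{X'}^Xf(v)\ge c_0[1\wedge(X-X')]$. We add the estimates and use the inequality $\|v-\psi(\cdot-X)\|\le R_++R_-+2(X-X')$.
\end{proof}

\section{The stochastic problem}
Put $m(t)=\int f(u(t,x))\,dx$. Taking expectations in the mild form of (\ref{A1}) gives
\be\label{A4}
Eu(t)\le e^{Kt}G_tu(0),\qquad E[1-u(t)]\le G_t[1-u(0)].
\ee
Thus $u(t)\in\mathcal X$ almost surely, and
\be\label{B4}
dM(u(t))=m(t)\,dt+\ve\int\sig(u)\,W(dt,dx).
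\ee
In particular $\langle m\rangle=\overline V_\ve$. For $v\in\mathcal X$ and $\la>0$, integration of the inequality $(v-1_{x<M(v)})(e^{\la x}-e^{\la M(v)})\ge0$ yields
\be\label{C4}
e^{\la M(v)}\le\la\int_\R v(x)e^{\la x}\,dx .
\ee
Hence $Ee^{M(u(t))}=O(e^{(1+K)t})$ and $\overline V_\ve\le1+K$. The same bound shows that the positive part of $M(u(t))/t$ is uniformly integrable. Since $M(u(t))\le R(t)$, we conclude in the standard case that $\overline V_\ve\le V_\ve$.

We need to estimate the noise relative to the size of the solution. We state the result at time $0$, and will use it conditionally on the past at later times.
\begin{lem}
Let $u(0)\in\mathcal X$ be non-random and $w(t)=u(t)-S_tu(0)$. For $\ve^2\le\eta\le1$ let $a(t)=G_tu(0)+\eta$, and put $I=\int_0^1(1-s)^{-1/2}Em(s)\,ds$. Then
\begin{gather}
Ew(t,x)^2\le C_T\ve^2G_tu(0)(x),\qquad0\le t\le T,\label{D4}\\
E\int|w(1)|^pa(1)^{1-p}\,dx\le C_p(\ve^2/\eta)^{p/2}I,\qquad p\ge2,\label{E4}\\
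E\int w(1)^2\,dx+\Big|Em(1)-\int f(S_1u(0))\,dx\Big|\le C\ve^2I.\label{F4}
\end{gather}
\end{lem}
\begin{proof}
With $v(s)=S_su(0)$ we have that
\be\label{G4}
w(t,x)=\int_0^tG_{t-s}[f(u)-f(v)]\,ds+\ve\int_0^t\!\!\int G_{t-s}(x-y)\sig(u)\,W(ds,dy).
\ee
Observe that $G_\tau^2\le\tau^{-1/2}G_\tau$ and $\sig^2\le u$. By (\ref{A4}) the variance of the last term is at most $C_T\ve^2G_tu(0)$. Then (\ref{D4}) follows from Gronwall's inequality.

For (\ref{E4}) let $r=w/a$, and introduce the probability kernel
\[
\Pi_{t,s}(x,dy)=\frac{G_{t-s}(x-y)\,a(s,y)}{a(t,x)}\,dy .
\]
It satisfies $\int a(t)\,\Pi_{t,s}F\,dx=\int a(s)F\,dy$. We divide (\ref{G4}) by $a(t,x)\ge\eta$ and apply the Burkholder and Jensen inequalities. For $t\le1$ this gives
\[
E|r(t)|^p\le C_p\int_0^t\Pi_{t,s}E|r|^p\,ds+C_p\Big(\frac{\ve^2}\eta\Big)^{p/2}\int_0^t(t-s)^{-1/2}\,\Pi_{t,s}E\Big(\frac{\sig^2}a\Big)^{p/2}ds .
\]
Now $\sig^2/a\le e^K+|r|$. Treating the cases $|r|\le1$ and $|r|>1$ separately, we see that $(\sig^2/a)^{p/2}\le C_p(\sig^2/a+|r|^p)$. The function $N(t)=E\int a|r|^p\,dx$ is bounded on $[0,1]$ by (\ref{A4}). As $\sig^2\le Cf$, it satisfies
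\[
N(t)\le C_p\int_0^t(t-s)^{-1/2}\big[N(s)+(\ve^2/\eta)^{p/2}Em(s)\big]\,ds .
\]
On iterating we obtain
\be\label{H4}
N(t)\le C_p(\ve^2/\eta)^{p/2}\int_0^t(t-s)^{-1/2}Em(s)\,ds,
\ee
and hence (\ref{E4}).

The choice $p=2$, $\eta=1$ in (\ref{H4}) bounds both $E\int w(1)^2$ and $\int_0^1E\int w(s)^2\,dx\,ds$ by $C\ve^2I$. We also have $|Ef(u)-f(v)|\le K|Ew|+CEw^2$. Taking the expectation of (\ref{G4}) and using Gronwall's inequality, we find that $\|Ew(1)\|\le C\ve^2I$. This proves (\ref{F4}).
\end{proof}
For $t\ge1$ we define
\[
v_t=S_1u(t-1),\qquad w_t=u(t)-v_t,\qquad a_t=G_1u(t-1)+\eta,
\]
\[
\Xi(t)=\Big(\eta^{-1}\int|w_t|^pa_t^{1-p}\,dx\Big)^{1/p}.
\]
The subscript $t$ is here an index, not a derivative. By (\ref{A3}) the smooth profile $v_t$ has the limits at $\pm\infty$ required in $\S3$. Since $\langle m\rangle\le1+K$, Lemma 4.1 implies that
\be\label{I4}
\langle\Xi\rangle\le C_p\,\ve\,\eta^{-1/2-1/p},\qquad\Big\langle\int w_t^2\,dx\Big\rangle\le C\ve^2 .
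\ee
\begin{proposition}
Let $P$ be a barrier with profile $\psi$. Assume that $P(s)\ge b(s+\eta)$ on $[0,1]$, where $0<b\le1$ and $\ve^2\le\eta\le1$. For $p\ge2$ and a sufficiently large constant $C_p$ put
\be\label{J4}
\mathcal E=C_p(1+\mu^{-1})(b^{-1}+D)\,\ve\,\eta^{-1/2-1/p}.
\ee
Then, with $C$ independent of $p$ and $P$,
\be\label{K4}
\langle\Ga(v_t)\rangle\le\mathcal E,\qquad\underline V_\ve\ge m_P-\mathcal E,\qquad\langle d(u(t),\psi)\rangle\le C\big(\overline V_\ve-m_P+\mathcal E\big).
\ee
\end{proposition}
\begin{proof}
We have $G_1a_t\ge\eta$, and by (\ref{A3}) also $G_1a_t\le S_1v_t+\eta$. Hence (\ref{A3}) and H\"older's inequality give
\[
|v_{t+1}-S_1v_t|\le e^K(G_1a_t)^{1-1/p}\big[G_1(|w_t|^pa_t^{1-p})\big]^{1/p}\le e^K(S_1v_t+\eta)\,\Xi(t).
\]
The difference $|\zeta(s)-\zeta(s')|$ is at most $D$, and at most $b^{-1}|\log[(s+\eta)/(s'+\eta)]|$. We use the first bound if $e^K\Xi>1/2$ and the second otherwise. Thus
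\[
\sup|\zeta(v_{t+1})-\zeta(S_1v_t)|\le C(b^{-1}+D)\,\Xi(t).
\]
By Lemma 3.1 it follows that
\be\label{L4}
\Ga(v_{t+1})\le e^{-\mu}\Ga(v_t)+C(b^{-1}+D)\,\Xi(t).
\ee
Since $\Ga$ is bounded, we obtain the first inequality of (\ref{K4}) by averaging (\ref{L4}) and using (\ref{I4}).

Let $X_t$ be the point given by Lemma 3.2 for $v_t$, and put $\psi_t=\psi(\cdot-X_t)$. By (\ref{F4}) the time average of $|Em(t)-E\int f(v_t)|$ is at most $C\ve^2$. We average (\ref{F3}) and enlarge $C_p$. This yields the second inequality of (\ref{K4}), and also
\be\label{M4}
c_0\big\langle1\wedge\|v_t-\psi_t\|\big\rangle\le\overline V_\ve-m_P+\mathcal E .
\ee

It remains to replace $v_t$ by $u(t)$. Let $E'$ denote expectation given the past up to time $t-1$, which determines $X_t$. For $|x-X_t|\le D$ we use the bound $E'|w_t|\le C\ve$ from (\ref{D4}). Outside this interval $\psi_t$ equals $0$ or $1$. There we use the bounds $E'u(t)\le e^Kv_t$ and $E'[1-u(t)]\le e^K(1-v_t)$ from (\ref{A3}), (\ref{A4}). We conclude that
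\[
E'\|u(t)-\psi_t\|\le C\|v_t-\psi_t\|+C\ve D .
\]
The last inequality of (\ref{K4}) now follows from (\ref{B3}) and (\ref{M4}), after enlarging $C_p$ once more.
\end{proof}

\section{Convergence to the minimal wave}
In view of Proposition 4.1 we need an upper bound on the speed. When $f$ is concave, $Eu$ is a subsolution of the deterministic equation and the bound is immediate. In general we argue as follows.
\begin{lem}
Assume (\ref{B1}) holds. Then $\limsup_{\ve\ra0}\overline V_\ve\le c_*$.
\end{lem}
\begin{proof}
Fix $\del>0$. In this proof constants may depend on $\del$. Put $c=c_*+2\del$, and let $\Psi$ be the profile of $P(s)=P_*(s)+\del s$. Then $P'+f/P\le c_*+\del$, and $\Psi=1$ on a left half line, at the end of which it has a concave corner. Hence $\Psi(x-ct)$ is a supersolution of the deterministic equation.

As $x\ra\infty$ we have $\Psi(x)=\exp[-(\la_0+o(1))x]$, where $\la_0=\la_*+\del$ satisfies $\la_0+f'(0)/\la_0\le c_*+\del$. Choose $\la\in(\la_0,2\la_0)$ with $\la^2+f'(0)\le\la c$, and put $J(v)=\int ve^{\la x}dx$.

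Suppose that $J(u(0))=1$. By (\ref{A3}) we have $S_1u(0)\le\min(1,Ce^{-\la x})\le\Psi(x-x_0)$ for a constant $x_0$. Since $J(\Psi^2)<\infty$, comparison gives $J([S_tu(0)]^2)\le Ce^{\la ct}$ for all $t\ge0$. Now $f(u)\le f'(0)u+Cu^2$ and $u^2\le2[S_tu(0)]^2+2w^2$. Using (\ref{D4}) we have for $t\le T$ that
\[
\frac d{dt}EJ(u(t))\le\la c\,EJ(u(t))+Ce^{\la ct}+C_T\ve^2 .
\]
Therefore $EJ(u(T))\le(1+CT+C_T\ve^2)e^{\la cT}$. We choose $T$ large and then $\ve$ small, so that this is at most $e^{\la(c+\del)T}$.

By translation invariance and conditioning it follows for general initial data that $EJ(u(nT))\le e^{\la(c+\del)nT}J(u(0))$. Since $EM(u(t))$ is increasing in $t$, we conclude from (\ref{C4}) that $\overline V_\ve\le c_*+3\del$.
\end{proof}
\begin{proof}[Proof of Theorem 1.1]
For small $\theta>0$ let $P$ be the barrier of Lemma A.1, with profile $\psi$. We take $\eta=1$ and $p=2$ in Proposition 4.1, so that $\mathcal E\ra0$ as $\ve\ra0$ with $\theta$ fixed. By (\ref{K4}), (\ref{B3}) and Lemma 5.1,
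\[
\liminf_{\ve\ra0}\underline V_\ve\ge m_P,\qquad\limsup_{\ve\ra0}\langle d(u(t),\phi)\rangle\le C(c_*-m_P)+2\|\psi-\phi\| .
\]
Since $d(u(t),\phi)=\|U-\phi\|\wedge1$, the result follows from Lemma A.1 on letting $\theta\ra0$.
\end{proof}
From now on we are in the standard case. For $c<2$ and $\theta>0$ we define
\be\label{A5}
P(s)=(1+\theta)P_c\Big(\frac s{1+\theta}\Big),\qquad0\le s\le1 .
\ee
\begin{proposition}
There exist $c=c(\ve)<2$ and $p=p(\ve)$ with $(2-c)\ell^2\ra\pi^2$ such that the following holds for small $\ve$. With $\theta=\ell^{-3}$ and $\eta=P_c(0)$, the function (\ref{A5}) is a barrier, and
\be\label{B5}
\ve^2/\eta+\langle\Xi\rangle+\langle\Ga(v_t)\rangle\ra0,\qquad\overline V_\ve-c\le o(\ell^{-2}),\qquad\langle d(u(t),\phi_c)\rangle=o(\ell^{-2}).
\ee
\end{proposition}
\begin{proof}
Fix $0<\del<1/2$, and take $c=2-\pi^2/[(1-\del)\ell]^2$ and $p=4/\del$. By Lemma A.2 the function $P_c$ is concave. Hence $P$ is concave and $P\ge P_c\ge P_*$. From (\ref{C2}) we find that
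\[
c_P(s)=c-\theta\,\tilde s^2/P_c(\tilde s),\qquad\tilde s=s/(1+\theta).
\]
This is non-increasing, because $\tilde s/P_c(\tilde s)$ is non-decreasing by concavity. Thus $P$ is a barrier of type (b).

We have $P(0)\ge\eta$, and $P(1)\ge c_0\theta$ since $P_c\ge P_*\ge c_0g$. By concavity $P(s)\ge b(s+\eta)$ with $b=c_0\theta/2$. Lemma A.2 gives $\eta=\ve^{2(1-\del)+o(1)}$. Therefore $b^{-1}$, $D$ and $\mu^{-1}$ are bounded by powers of $\ell$, whereas $\ve\eta^{-1/2-1/p}\le\ve^{\del/2}$ for small $\ve$. By (\ref{I4}), (\ref{J4}) there is $\ve_0(\del)>0$ such that
\be\label{C5}
\ve^2/\eta+\langle\Xi\rangle+\mathcal E\le\ell^{-3}\quad\text{for }\ve\le\ve_0(\del).
\ee
We now let $\del\ra0$ with $\ve$, so slowly that (\ref{C5}) continues to hold. Then $(2-c)\ell^2\ra\pi^2$. The bound on $\overline V_\ve-c$ follows from (\ref{D1}) and the inequality $\overline V_\ve\le V_\ve$.

The profile of $P$ is given by
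\be\label{D5}
\psi(x)=\min\{1,(1+\theta)\phi_c(x+x_\theta)\},\qquad0\le x_\theta\le C\theta .
\ee
Using $P_c\ge c_0g$ we see that $\|\psi-\phi_c\|\le C\theta\log(1/\theta)=o(\ell^{-2})$. By (\ref{D2}) we then have $m_P=\int f(\psi)\ge c-o(\ell^{-2})$. The remaining assertions follow from (\ref{K4}).
\end{proof}
\begin{proof}[Proof of (\ref{H1})]
By Lemma A.2 we have $\phi_c=\phi+(2-c)\chi_0+o(2-c)$ in $L^1$. Hence
\[
\phi_c\big(\cdot+M(\phi_c)-M(\phi)\big)=\phi+(2-c)\chi+o(2-c),\qquad\chi=\chi_0+\Big(\int\chi_0\Big)\phi' .
\]
This $\chi$ solves the equation in Theorem 1.2 and has integral $0$. It is the only such function, since a solution of the homogeneous equation which is integrable at $-\infty$ is a multiple of $\phi'$. Now (\ref{H1}) follows from (\ref{B5}).
\end{proof}

\section{Convergence to the sine profile}
We keep the parameters of Proposition 5.1. Let $\om=(1-c^2/4)^{1/2}$, and let $B$ be the first zero of $\phi_c$. By Lemma A.2 we have $B\sim\pi/\om\sim\ell$ and $e^{cB/2}\le C/\eta$. We put $Y(t)=M(u(t))-M(\phi_c)$, and write $Z=o_P(1)$ if $\langle|Z|\wedge1\rangle\ra0$.

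The lower bound in (\ref{I1}) will come from the steepness estimate. The upper bound holds because an excess in the leading edge would reach the front in time $B^2$, and the next lemma shows that over such a time the front is not disturbed.
\begin{lem}
Let $\rho(t)=\sup|v_t-\phi_c(\cdot-Y(t))|$ and $\Delta_s=Y(t+s)-Y(t)-cs$. Then
\be\label{A6}
\langle\rho\rangle=o(\ell^{-2}),\qquad\Big\langle\sup_{0\le s\le B^2}|\Delta_s|\Big\rangle\ra0 .
\ee
\end{lem}
\begin{proof}
By (\ref{D2}) we have $(c-m(t))_+\le Cd(u(t),\phi_c)$. Since $|m-c|=m-c+2(c-m)_+$, it follows from (\ref{B5}) that $\langle|m-c|\rangle=o(\ell^{-2})$. The martingale in (\ref{B4}) has quadratic variation $\ve^2\int m\,dt$. Doob's inequality then gives the second assertion, and also $\langle|Y(t)-Y(t-1)-c|\rangle=o(\ell^{-2})$.

The function $\phi_c(x-ct)$ solves the deterministic equation except for a point sink of strength $\eta$. Hence $\sup|S_1\phi_c-\phi_c(\cdot-c)|\le C\eta$. From the last inequality of (\ref{A3}) we obtain
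\[
\rho(t)\le Cd(u(t-1),\phi_c)+C\eta+C|Y(t)-Y(t-1)-c| .
\]
This proves the first assertion.
\end{proof}
Let $G^D$ be the Dirichlet Green's function for the heat equation on the half line $(-\infty,B)$, and fix a smooth non-zero $\varphi\ge0$ supported in $[-2,-1]$. For $0\le s\le B^2$ define
\be\label{B6}
\Phi(s,\xi)=e^{c\xi/2}e^{\om^2(B^2-s)}\int G^D_{B^2-s}(\xi,\xi')\,\varphi(\xi'/B)\,d\xi',\qquad\xi<B,
\ee
and $\Phi=0$ for $\xi\ge B$. Then $\Phi_s+\Phi_{\xi\xi}-c\Phi_\xi+\Phi$ is a non-negative multiple of the Dirac mass at $B$. By scaling we have for each $\al<1$ a constant $c_\al>0$ such that
\be\label{C6}
0\le\Phi\le Ce^{c\xi/2},\qquad\Phi(0,\xi)\ge c_\al e^{c\xi/2}\quad\text{for }0\le\xi\le\al B .
\ee
We pass to the moving frame by setting $\tilde u(s,\xi)=u(t+s,Y(t)+cs+\xi)$.
\begin{proposition}
One has $B^{-2}\int|\tilde u(0,\xi)-\phi_c(\xi)|\,\Phi(0,\xi)\,d\xi=o_P(1)$.
\end{proposition}
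\begin{proof}
We first bound the negative part of $\tilde u(0)-\phi_c$. By (\ref{D3}) and (\ref{D5}), if $\rho(t)\le1/4$ then
\[
v_t(Y(t)+\xi)\ge\phi_c(\xi+\kappa)\quad\text{for }\xi\ge0,\qquad\kappa=C\rho(t)+\Ga(v_t)+C\theta=o_P(1).
\]
Let $r=w_t/a_t$. Since $a_t\le v_t+\eta$ we have $u(t)+\eta\ge(1-|r|)(v_t+\eta)$. Hence for $\xi\ge0$,
\[
(\phi_c-\tilde u(0))_+\le\phi_c(\xi)-\phi_c(\xi+\kappa)+|r|\,(\phi_c+\eta).
\]
By Lemma A.2 we have $(\phi_c+|\phi_c'|+\eta)e^{c\xi/2}\le CB$ on $[0,B]$. The $L^p$ norm of $r$ is at most $\Xi(t)$, and the integral of $\Phi$ over $\xi<0$ is bounded. We conclude that
\be\label{D6}
\int(\phi_c-\tilde u(0))_+\Phi(0)\,d\xi\le C+CB^2(\kappa+\Xi)=B^2o_P(1).
\ee

Next put $\mathcal Y(s)=\int\tilde u\Phi\,d\xi$ and $\mathcal S(s)=\int\phi_c^2\Phi\,d\xi$. We test (\ref{A1}) against $\Phi$, which is justified by mollification since $u$ is continuous. The term from $\xi=B$ is non-negative, whence
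\be\label{E6}
d\mathcal Y\ge-\Big(\int\tilde u^2\Phi\,d\xi\Big)ds+dN,\qquad d[N]\le C(\ve^2/\eta)\,\mathcal Y\,ds,
\ee
where $N$ is a continuous martingale. The same computation for $\phi_c$, which vanishes at $B$, gives
\be\label{F6}
\int_0^{B^2}\mathcal S(s)\,ds\le\int\phi_c\Phi(0)\,d\xi\le CB^2 .
\ee

We compare the integral in (\ref{E6}) with $\mathcal S$ on the event $\sup_s|\Delta_s|\le1$. Write $\tilde u=\tilde\phi+H$ with $\tilde\phi=\phi_c(\cdot-\Delta_s)$. By Lemma A.2 we have $\tilde\phi\Phi\le CB$ and $\int\tilde\phi\Phi\le CB^2$, and
\[
\int\tilde\phi^2\Phi\le\mathcal S+C|\Delta_s|,\qquad\int\tilde\phi|H|\Phi\le CB^2\,d(u(t+s),\phi_c).
\]
Since $|H-w_{t+s}|\le\rho(t+s)$, we also have $H^2\le2\rho(t+s)(\tilde u+\tilde\phi)+w_{t+s}^2$. These inequalities imply that
\be\label{G6}
\int\tilde u^2\Phi\,d\xi\le\mathcal S(s)+e(s)\,(\mathcal Y+B^2),
\ee
where
\[
e(s)=C\Big[\frac{|\Delta_s|}{B^2}+d(u(t+s),\phi_c)+\rho(t+s)+\frac1{\eta B^2}\int w_{t+s}^2\,dx\Big].
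\]
By (\ref{I4}), (\ref{B5}) and (\ref{A6}) we have $\int_0^{B^2}e(s)\,ds=o_P(1)$.

We apply It\^o's formula to $\log\mathcal Z$, where $\mathcal Z(s)=\mathcal Y(s)+B^2+\int_0^s\mathcal S$. By (\ref{E6}) the martingale part has total quadratic variation at most $C\ve^2/\eta\ra0$. It then follows from (\ref{E6}), (\ref{G6}) that $\log\mathcal Z(0)\le\log\mathcal Z(B^2)+o_P(1)$. Now $\mathcal Y(B^2)\le C$, because $\Phi(B^2,\cdot)$ is supported in $\xi<0$. Using (\ref{F6}) we obtain
\[
\int(\tilde u(0)-\phi_c)\Phi(0)\,d\xi\le B^2o_P(1).
\]
Together with (\ref{D6}) this proves the result.
\end{proof}
\begin{proof}[Proof of (\ref{I1})]
Let $\al<\al'<1$. By (\ref{C6}) and Proposition 6.1,
\[
B^{-2}\int_0^{\al'B}|\tilde u(0,\xi)-\phi_c(\xi)|\,e^{c\xi/2}\,d\xi=o_P(1).
\]
We put $\xi=\ell y$ and use (\ref{B7}) below, noting that $\om\ell\ra\pi$ and $(2-c)\ell\ra0$. This gives (\ref{I1}) with $\tilde u(0,\cdot)$ in place of $U(t,\cdot)$. These two functions differ by a translation of size $|M(\phi_c)-M(\phi)|=O(\ell^{-2})$, which does not affect the limit.
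\end{proof}
\begin{rem}
The theorems concern time averages and stationary laws, and distances are truncated at $1$. They say nothing about the tip of the front, where $u$ is of order $\ve^2$. Outside the standard case we have not obtained a rate of convergence.
\end{rem}

\appendix
\section{Properties of waves below the minimal speed}
\begin{lem}
Assume (\ref{B1}) holds. For small $\theta>0$ the solution of
\[
P'+f/P=c_*-\theta-\theta s,\qquad P(1)=\theta,
\]
is a barrier of type (a). As $\theta\ra0$ one has $m_P\ra c_*$ and $\|\psi-\phi\|\ra0$.
\end{lem}
\begin{proof}
For $c=c_*$ or $c=c_*-\theta$, the function $H=P-P_c$ satisfies
\[
H'=-(c-c_*+\theta+\theta s)+\frac f{PP_c}H,\qquad H(1)=\theta .
\]
At a zero of $H$ in $(0,1)$ we would have $H'<0$, so $H$ remains positive as $s$ decreases. Hence $P$ exists on $[0,1]$, with $P\ge P_*$ and $P(0)\ge P_{c_*-\theta}(0)>0$. This is where the minimality of $c_*$ is used. Taking $c=c_*$ we see that $H'\ge-2\theta$, whence $P\le P_*+3\theta$. The limits follow from (\ref{B2}), (\ref{D2}) by dominated convergence.
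\end{proof}
\begin{lem}
Let $f(u)=u(1-u)$ and $1\le c<2$. Then $P_c$ is concave and $P_*\le P_c\le P_*+2-c$. As $c\ra2$ the function $(\phi_c-\phi)/(2-c)$ converges in $L^1$ to a solution $\chi_0$ of $\chi''+2\chi'+(1-2\phi)\chi=\phi'$.

Let $\om=(1-c^2/4)^{1/2}$, and let $B$ be the first zero of $\phi_c$. Then as $c\ra2$,
\be\label{A7}
\om B\ra\pi,\qquad e^{cB/2}P_c(0)\ra A .
\ee
Furthermore, uniformly for $0\le\xi\le B$,
\be\label{B7}
\om e^{c\xi/2}\phi_c(\xi)=A\sin\om\xi+o(1),\qquad\phi_c(\xi)+|\phi_c'(\xi)|\le C(1+\xi)e^{-c\xi/2}.
\ee
\end{lem}
\begin{proof}
Put $R=f/P_c$ and $F=P_cR'=f'-cR+R^2$. Then $P_c''=-F/P_c$ and
\[
F'=-2+(2R-c)F/P_c .
\]
As $s\ra1$ we have $R\ra c+\kappa$, where $\kappa>0$ and $\kappa^2+c\kappa=1$. Hence $F\ra0$. If $F(s_0)\le0$ for some $s_0\in(0,1)$ then $F<0$ on $(s_0,1)$, and so $F'\le-2$ near $1$. This contradicts $F\ra0$. We have shown that $P_c$ is concave.

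The function $Q_c=(P_c-P_*)/(2-c)$ solves $Q'=-1+fQ/(P_cP_*)$ with $Q(1)=0$. Thus
\be\label{C7}
Q_c(s)=\int_s^1\exp\Big[-\int_s^r\frac f{P_cP_*}\Big]dr\ \in\ [0,1].
\ee
This gives the bounds on $P_c$. It also shows that $Q_c\ra Q_2$ on $(0,1)$, where $Q_2$ is defined by (\ref{C7}) with $P_c=P_*$. Since $f/P_*^2$ is not integrable at $0$, we have $Q_2(0+)=0$.

The non-negative functions $n_c=fQ_c/(P_cP_*)=1+Q_c'$ therefore satisfy $\int_0^1n_c\le1=\int_0^1n_2$. By Fatou's and Scheff\'e's lemmas $n_c\ra n_2$ in $L^1(0,1)$. From (\ref{A2}) we see that $\chi_c=(\phi_c-\phi)/(2-c)$ converges pointwise to
\[
\chi_0(x)=\phi'(x)\int_{\phi(x)}^{1/2}\frac{n_2}f\,ds .
\]
By (\ref{B2}) we have $\|\chi_c\|=\int gn_c/f\ra\int gn_2/f=\|\chi_0\|$, so the convergence holds in $L^1$. Also $B\ra\infty$. The equation for $\chi_0$ is the limit of the equation $\chi_c''+2\chi_c'+(1-\phi_c-\phi)\chi_c=\phi_c'$ on $(-\infty,B)$.

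Finally $y=e^{c\xi/2}\phi_c$ solves $y''+\om^2y=\nu_c$ on $(-\infty,B)$, where $\nu_c=e^{c\xi/2}\phi_c^2$. Since $y$ and $y'$ vanish at $-\infty$,
\be\label{D7}
y(\xi)=\int_{-\infty}^\xi\frac{\sin\om(\xi-\xi')}\om\,\nu_c(\xi')\,d\xi',\qquad\xi\le B .
\ee
For $\xi\ge0$ we have $\phi_c\le\phi\le C(1+\xi)e^{-\xi}$. Hence $\int|\xi|\nu_c$ is bounded and $A_c=\int\nu_c\ra A$. It follows from (\ref{D7}) that
\[
y(\xi)=A_c\,\om^{-1}\sin\om\xi+O(1),\qquad|y'(\xi)|\le A_c,\qquad0\le\xi\le B,
\]
which implies (\ref{B7}). Since $B\ra\infty$ is the first zero of $y$, we also obtain $\om B\ra\pi$. Differentiating (\ref{D7}) at $B$ then gives $-e^{cB/2}P_c(0)=y'(B)\ra-A$.
\end{proof}

\end{document}
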